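# An explicit integral duality for hypergeometric systems with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichelt, Sevenheck and Walther constructed a functorial pairing between better behaved GKZ systems and asked whether it agrees with the explicit pairing of Borisov and Han. We prove that it does. More generally, we give a closed formula for the duality that holds for all parameters, with torsion, for irregular systems and for non-pointed cones, and that is perfect over $\mathbb Z$. We also prove a duality in families for arbitrary coefficient modules, and determine exactly when duality holds at a fixed parameter.

## 1. Setting and known results

Let $N$ be a finitely generated abelian group of rank $d\ge1$. Write $\bar u=(u_1,\dots,u_d)$ for the image of $u\in N$ in $N/N_{\rm tor}=\mathbb Z^d$. Let $\mathcal A=(a_1,\dots,a_n)$ be elements of $N$. **Our only assumption is that the matrix $A=(a_{ij})$ with columns $\bar a_j$ has rank $d$.**

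Put $r=n-d$ and $\varepsilon=\sum_j a_j$. For $I\subset[n]$, let $A_I$ be the corresponding submatrix and put
$$a_I=\sum_{j\in I}a_j,\qquad x^I=\prod_{j\in I}x_j,\qquad \Pi_I=\Big\{\sum_{j\in I}\lambda_j\bar a_j:0<\lambda_j<1\Big\}.$$
Let $C$ be the cone spanned by the $\bar a_j$, and let $P=\operatorname{conv}(0,\bar a_1,\dots,\bar a_n)$. Let $K,K^\circ\subset N$ be the preimages of $C$ and of its interior $C^\circ$.

For $T\subset N$ stable under adding the $a_j$, and $\beta\in\mathbb C^d$, consider the systems
$$S^\pm(T,\beta):\qquad \partial_j\Phi_c=\pm\Phi_{c+a_j},\qquad \sum_ja_{ij}x_j\partial_j\Phi_c=(\pm\beta_i-c_i)\Phi_c\qquad(c\in T).$$

The best previous results known to me are the following.

**Reichelt–Sevenheck–Walther [RSW].** If $C$ is pointed and the $\bar a_j$ generate $\mathbb Z^d$, the solution spaces of $S^+(K,\beta)$ and $S^-(K^\circ,\beta)$ near a generic point are dual. The pairing comes from computing the holonomic dual in two ways: by the Euler–Koszul complex of a free resolution, following [MMW], and by the Spencer resolution. The argument applies to Cohen–Macaulay coefficient modules of dimension $d$. It gives no formula, and the paper ends with the problem of comparing this pairing with the next one.

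**Borisov–Han [BH].** Suppose $N$ is torsion-free and $\deg a_j=1$ for a homomorphism $\deg:N\to\mathbb Z$. Fix a small generic $w\in C^\circ$. For solutions $\Phi$ of $S^+(K,0)$ and $\Psi'$ of $S^+(K^\circ,0)$, the sum
$$\sum_{|I|=d}|\det A_I|\,x^I\sum_{c+w\in\Pi_I}(-1)^{\deg c}\,\Phi_c\Psi'_{a_I-c}\tag{1}$$
is constant and defines a perfect pairing. As I recall, they also note constancy for parameters $(\beta,-\beta)$ and treat generic $\beta$, leaving non-degeneracy for all $\beta$ open.

**Related work.** Other abstract duality theorems are due to Walther, Mochizuki and Steiner, and to Görlach–Sevenheck for tautological systems. Goto and Matsubara-Heo give series expressions for intersection numbers at generic parameters. Han applied (1) to analytic continuation and central charges.

I know of no solution to the comparison problem. I could not search the literature, so attributions other than to [RSW] are from memory.

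## 2. New results

Let $k$ be $\mathbb Z$ or a field, and let $R=k[y_1,\dots,y_n]$ with $\deg y_j=a_j$. A *coefficient module* is a finitely generated $N$-graded $R$-module. Let $\omega_R$ be free of rank one with generator in degree $\varepsilon$, and put
$$\omega^i(M)=\operatorname{Ext}_R^{r+i}(M,\omega_R),\qquad \omega(M)=\omega^0(M).$$

On any graded module $M$, let $\theta_i$ act on $M_u$ by $u_i$. Introduce variables $z,b_1,\dots,b_d$ and define operators on $M[z,b,x]$ by
$$f_i=\sum_ja_{ij}x_jy_j,\qquad L_i^\pm=\pm z\theta_i+f_i-b_i,\qquad \nabla_j^\pm=z\partial_j\pm y_j .$$
For each fixed sign, the $L_i^\pm$ and $\nabla_j^\pm$ all commute, since $[\theta_i,y_j]=a_{ij}y_j$. Define the *universal systems*
$$\mathcal H^\pm(M)=M[z,b,x]\Big/\sum_iL_i^\pm M[z,b,x].$$

For $k=\mathbb C$, let $H^\pm_\beta(M)$ be the specialization at $z=1$, $b=\beta$. In the notation of [RSW],
$$H_\beta^+(M)=H_{A,0}(M;\beta),\qquad H_\beta^-(M)=H_{A,0}(M;-\beta)^-.$$
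Their shift by $\varepsilon$ is absorbed in $\omega_R$. The solutions of $H_\beta^\pm(\mathbb C[T])$ are those of $S^\pm(T,\beta)$.

Let $U\subset\mathbb A^n_{\mathbb Z}$ be the *non-degenerate locus*. A point $x$ over an algebraically closed field $\kappa$ lies in $U$ if
$$\sum_{\bar a_j\in\tau}x_j\chi(a_j)\bar a_j\ne0\quad\text{in }\kappa^d$$
for every nonempty face $\tau\not\ni0$ of $P$ and every character $\chi:N\to\kappa^*$. This locus is open and nonempty (Lemma 2).

Call $v\in\mathbb R^d$ *generic* if it lies in no integer translate of a proper subspace spanned by columns of $A$. Put
$$T_v=\{c\in N:\bar c-v\in C\},\qquad M_v=\bigoplus_{c\in T_v}\mathbb Z t^c,\qquad y_jt^c=t^{c+a_j}.$$
If $-v\in C^\circ$ is small, then $T_v=K$ and $T_{-v}=K^\circ$.

**Theorem A.** *Let $v$ be generic.*

1. *On $\operatorname{Spec}\mathbb Z[z,b]\times U$, the sheaves $\mathcal H^+(M_v)$ and $\mathcal H^-(M_{-v})$ are vector bundles of rank $|N_{\rm tor}|\,d!\operatorname{vol}(P)$. The tensor*
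$$\Delta_v=\sum_{|I|=d}|\det A_I|\,x^I\sum_{c\in N,\ \bar c-v\in\Pi_I}[t^c]\otimes[t^{a_I-c}]$$
*is horizontal and identifies each bundle with the dual of the other. It depends only on $T_v$.*

2. *For every $\beta\in\mathbb C^d$ and every simply connected domain in $U(\mathbb C)$, the sum*
$$\langle\Phi,\Psi\rangle=\sum_{|I|=d}|\det A_I|\,x^I\sum_{c\in N,\ \bar c-v\in\Pi_I}\Phi_c\Psi_{a_I-c}\tag{2}$$
*is a constant perfect pairing between the solutions of $S^+(T_v,\beta)$ and $S^-(T_{-v},\beta)$.*

3. *There is a graded $\mathbb Z[K]$-linear isomorphism $\omega(\mathbb Z[K])\cong\mathbb Z[K^\circ]$, unique up to sign. With this identification, the pairing of [RSW] equals (2) for $T_v=K$, up to an overall sign. In the setting of [BH], it therefore equals (1) up to sign.*

Part 1 survives every base change, including to characteristics dividing $|N_{\rm tor}|$.

To treat other modules, let $\operatorname{in}(\mathfrak a)$ be the ideal of top-degree forms of an ideal $\mathfrak a\subset R$, for the total degree in $y$. Let $U(\mathfrak a)\subset\mathbb A_k^n$ be the complement of the projection of
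$$V(\operatorname{in}(\mathfrak a),f_1,\dots,f_d)\subset\mathbb A^n_k\times\mathbb P_k^{n-1}.$$
It is open by properness. Put $U_M=U(\operatorname{Ann}M)$.

**Theorem B.** *Let $M$ be any coefficient module. The following hold on $\operatorname{Spec}k[z,b]\times U_M$.*

1. *$\mathcal H^+(M)$ is coherent, and for all $i$ there are natural isomorphisms*
$$\mathcal Ext^i_{\mathcal O}(\mathcal H^+(M),\mathcal O)\cong\mathcal H^-(\omega^i(M)).$$
*For $i=0$ this is a horizontal isomorphism $\varrho:\mathcal H^+(M)^*\to\mathcal H^-(\omega(M))$.*

2. *Suppose $M$ is $k$-flat and $\operatorname{pd}_RM\le r$. Then $\mathcal H^+(M)$ is a vector bundle, and $\varrho$ is contraction with*
$$\sum_{|I|=d}\det(A_I)\,x^I\delta_I .$$
*The tensors $\delta_I\in M\otimes_k\omega(M)$ are given by (7) below and do not depend on $z,b,x$.*

Over a field, part 2 covers all Cohen–Macaulay modules of pure dimension $d$.

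Let $I_{\mathcal A}=\ker(R\to k[N])$. For $k=\mathbb C$, call a coefficient module *twisted toric* if it is killed by a finite product of ideals obtained from $I_{\mathcal A}$ by rescaling the variables. This includes the $\mathcal A$-toric modules of [RSW] and, for $N=\mathbb Z^d$, their ttoric modules. Write $\operatorname{qdeg}M\subset\mathbb C^d$ for the Zariski closure of $\{\bar u:M_u\neq0\}$.

**Theorem C.** *Let $M$ be twisted toric and $\beta\in\mathbb C^d$. Then $U_M\neq\emptyset$ and $H_\beta^+(M)$ is holonomic. Dualizing the Euler–Koszul complex gives a morphism on $\mathbb C^n$,*
$$\iota_\beta:H^-_\beta(\omega(M))\to\mathbb DH_\beta^+(M).$$
*The pairing it defines on $U_M$ is the specialization of the pairing defined by $\varrho$. The following are equivalent:*

- *(i) $\iota_\beta$ is an isomorphism;*
- *(ii) the pairing is perfect at every point of $U_M$;*
- *(iii) the pairing is perfect at some point of $U_M$;*
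- *(iv) $-\beta\notin\operatorname{qdeg}\omega^i(M)$ for all $i>0$.*

For toric modules and pointed cones, (iv)$\Rightarrow$(i) also follows from the duality spectral sequence of [MMW]. Holonomicity in the pointed case is known [RSW]. The new content of Theorem C is the converse and the identification of the pairing.

## 3. Exactness and finiteness

The filtration arguments in this section follow Adolphson [Ad] and [MMW].

**Lemma 1.** *Let $T_1,\dots,T_s$ be commuting endomorphisms of an abelian group $W$. The Koszul complex of the operators $\xi_i-T_i$ on $W[\xi_1,\dots,\xi_s]$ is exact except at its last term, and $W$ maps isomorphically onto the cokernel there.*

*Proof.* Filter by degree in $\xi$, giving the Koszul generators degree one. The filtration is exhaustive and bounded below. The associated graded complex is the Koszul complex of the $\xi_i$. ∎

Apply this to the variables $b_i$. The Koszul complex of the $L_i^\pm$ resolves $\mathcal H^\pm(M)$, and
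$$\mathcal H^\pm(M)=M[z,x],\quad\text{with }b_i\text{ acting as }\pm z\theta_i+f_i.\tag{3}$$
In particular, **the functors $\mathcal H^\pm$ are exact.**

**Lemma 2.** *We have $U(I_{\mathcal A})=U_k$ and $U(\mathbb C)\neq\emptyset$. If $M$ is twisted toric, then $U_M\ne\emptyset$ and $\operatorname{Supp}M$ is a finite union of $(\mathbb C^*)^d$-orbits.*

*Proof.* We use the standard description of the geometric points of a monoid algebra. For a finitely generated submonoid of a finitely generated abelian group, such a point is a character restricted to the elements over a face of the real cone, and extended by zero.

The Rees algebra of $R/I_{\mathcal A}$ is the algebra of the monoid generated by $(1,0)$ and the $(1,a_j)$ in $\mathbb Z\oplus N$. Its quotient by $t^{(1,0)}$ is $R/\operatorname{in}(I_{\mathcal A})$. Thus the points of $V(\operatorname{in}I_{\mathcal A})\subset\mathbb P^{n-1}$ are given by a nonempty face $\tau\not\ni0$ of $P$ and a character $\chi$, with $y_j=\chi(a_j)$ for $\bar a_j\in\tau$ and $y_j=0$ otherwise. This proves the first equality.

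Over $\mathbb C$, the points belonging to $\tau$ form finitely many orbits of dimension $\dim\tau$. At each such point, the equations $f_i=0$ impose $\dim\tau+1$ independent linear conditions on $x$. So the complement of $U(\mathbb C)$ has dimension less than $n$.

Rescaling $y$ rescales $U(\mathfrak a)$. Also $U(\mathfrak a\mathfrak a')\supset U(\mathfrak a)\cap U(\mathfrak a')$, because $\operatorname{in}(\mathfrak a)\operatorname{in}(\mathfrak a')\subset\operatorname{in}(\mathfrak a\mathfrak a')$. Hence $U_M\ne\emptyset$. Finally, the description of points, applied to $\mathbb N\mathcal A$, shows that $V(I_{\mathcal A})$ has finitely many orbits. ∎

A *good filtration* of a coefficient module is an exhaustive filtration $\Gamma_0\subset\Gamma_1\subset\cdots$ by graded $k$-submodules, with $y_j\Gamma_m\subset\Gamma_{m+1}$ and $\operatorname{gr}M$ finitely generated over $R$. Any finite set of homogeneous generators gives one.

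**Lemma 3.** *Let $M$ be a coefficient module killed by $\mathfrak a$, with good filtration $\Gamma$.*

1. *$\mathcal H^\pm(M)$ is coherent on $\operatorname{Spec}k[z,b]\times U(\mathfrak a)$.*
2. *Let $k=\mathbb C$. The restriction of $\mathcal H^\pm(M)$ to $z=1$ and a closed point $x\in U(\mathfrak a)$ is a finite $\mathbb C[b]$-module. Its rank is $\lim_m d!\dim\Gamma_m/m^d$, and its support is $\pm\operatorname{qdeg}M$.*
3. *If $k=\mathbb C$ and $\pm\beta\notin\operatorname{qdeg}M$, then $\mathcal H^\pm(M)$ is killed by an element of $\mathbb C[z,b]$ that is nonzero at $(1,\beta)$.*

*Proof.* Take a principal open set $\{g\ne0\}\subset U(\mathfrak a)$ and put $O_0=k[z,x,1/g]$. The graded ring $O_0[y]/(\operatorname{in}\mathfrak a,f_1,\dots,f_d)$ has empty $\operatorname{Proj}$, so it is finite over $O_0$. By graded Nakayama, $O_0\otimes\operatorname{gr}M$ is finite over $O_0[b]$, with $b_i$ acting as $f_i$. Since $\theta_i$ preserves $\Gamma$, this is the associated graded module of (3). This proves part 1.

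After restriction to $(1,x)$, the same argument shows that $\Gamma$ is a good filtration for the $\mathbb C[b]$-structure on $M$. This gives the rank formula. It also shows that $M$ has the same Krull dimension over $\mathbb C[b]$ as over $R$.

For the remaining claims, coarsen the grading to $\mathbb Z^d$. By exactness and a graded prime filtration, we may assume that $M=R/\mathfrak p$, with generator in degree $u$. Let $W$ be the complex span of the $\bar a_j$ with $y_j\notin\mathfrak p$. Then $\operatorname{qdeg}M=u+W$.

If a linear form $\mu$ vanishes on $W$, then $\mu(b)\mp z\mu(u)$ kills $\mathcal H^\pm(M)$ by (3). This proves part 3 and shows that the support in part 2 lies in $\pm(u+W)$. Nonzero homogeneous elements of $R/\mathfrak p$ with linearly independent degrees are algebraically independent. Hence $\dim M\ge\dim W$, and the support is all of $\pm(u+W)$. ∎

## 4. Proof of Theorem B

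For $0\ne g\in k[x]$, put
$$O=k[z,b,x,1/g],\qquad D=O\langle p_1,\dots,p_n\rangle,$$
where the $p_j$ commute and $[p_j,h]=z\partial_jh$ for $h\in O$. Embed $R$ in $D$ by $y_j\mapsto p_j$. Multiplication gives $O\otimes_kR\cong D\cong R\otimes_kO$.

Write $H=\mathcal H^+(M)[1/g]$, and suppress the localization from the other notation. We compute $\operatorname{Ext}_D(H,D)$ in two ways and then compare the computations by an explicit chain map.

### 4.1. The Euler–Koszul computation

Put $E_i=\sum_ja_{ij}x_jp_j$. Then $[E_i,E_l]=0$ and $[E_i,p_j]=-za_{ij}p_j$.

For a graded $R$-module $G$ we have $D\otimes_RG=O\otimes_kG$, with $p_j$ acting as $\nabla_j^+$. The operator $L_i^+$ is the $D$-linear map
$$Q\otimes m\longmapsto Q(E_i-b_i+zu_i)\otimes m\qquad(m\in G_u).\tag{4}$$
Let $\mathcal K(G)$ be the Koszul complex of these maps, with exterior generators $\eta_1,\dots,\eta_d$. For a complex of modules, take the total complex, with the $\eta_i$ written first.

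Choose a bounded resolution $F_\bullet\to M$ by finitely generated graded projective modules. By Section 3, $\mathcal K=\mathcal K(F_\bullet)$ is a projective $D$-resolution of $H$.

Put $F_q^\vee=\operatorname{Hom}_R(F_q,\omega_R)$. Then
$$\operatorname{Hom}_D(D\otimes_RF_q,D)=F_q^\vee\otimes_RD=F_q^\vee\otimes_kO,$$
and right multiplication by $p_j$ acts as $-\nabla_j^-$.

The transpose of $L_i^+$ is $L_i^-$. It suffices to check this for a free module with one generator, of degree $u$. The dual generator has degree $\varepsilon-u$, and the transpose is left multiplication by
$$E_i-b_i+zu_i=\sum_ja_{ij}p_jx_j-b_i-z(\varepsilon_i-u_i),$$
as required.

By Lemma 1, projection onto the component dual to $\eta_{[d]}$ gives a quasi-isomorphism from $\operatorname{Hom}_D(\mathcal K,D)$ to $\mathcal H^-(F^\vee_\bullet)$, shifted by $d$. Exactness of $\mathcal H^-$ now gives
$$\operatorname{Ext}_D^{n+i}(H,D)\cong\mathcal H^-(\omega^i(M)).\tag{5}$$
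This holds for every $g$, including $g=1$.

### 4.2. The Spencer computation

Now assume $\{g\ne0\}\subset U_M$, so that $H$ is finite over $O$ by Lemma 3. Let $\Theta=\bigoplus_j Op_j\subset D$. The Spencer complex
$$\operatorname{Sp}_q(H)=D\otimes_O\Lambda^q\Theta\otimes_OH$$
is the Koszul complex of the commuting maps
$$\sigma_j(Q\otimes h)=Qp_j\otimes h-Q\otimes p_jh$$
on $D\otimes_OH$. It resolves $H$ by Lemma 1.

Choose a resolution $G_\bullet\to H$ by finite free $O$-modules. Since $D$ is free over $O$ on both sides,
$$\operatorname{Ext}^i_D(D\otimes_OH,D)=\operatorname{Ext}^i_O(H,O)\otimes_OD.$$
Lift the action of $p_j$ to a chain map $\tilde p_j$ of $G_\bullet$ satisfying the Leibniz rule, by defining it inductively on bases. This also lifts $\sigma_j$. The transpose of the lift is
$$\lambda\otimes Q\longmapsto\lambda\otimes p_jQ+\nabla_j\lambda\otimes Q,\qquad \nabla_j\lambda=z\partial_j\circ\lambda-\lambda\circ\tilde p_j.$$
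The induced operators $\nabla_j$ on $\operatorname{Ext}_O^i(H,O)$ commute, because the $\sigma_j$ do.

Lemma 1 therefore applies to each row of the spectral sequence
$$E_1^{q,i}=\operatorname{Ext}_D^i(\operatorname{Sp}_q(H),D)\Longrightarrow\operatorname{Ext}_D^{q+i}(H,D).$$
Only the column $q=n$ survives, and we obtain
$$\operatorname{Ext}^i_O(H,O)\cong\operatorname{Ext}_D^{n+i}(H,D).\tag{6}$$
Here too, right multiplication by $p_j$ acts as $-\nabla_j$. For $i=0$, the isomorphism is the edge map. It sends $\lambda$ to the class of the cochain
$$\hat\lambda(Q\otimes p_1\wedge\dots\wedge p_n\otimes h)=Q\lambda(h).$$

The isomorphisms (5) and (6) are natural and compatible with localization, so they glue. This proves B(1).

### 4.3. The comparison map

Let $B_q=R\otimes_k\Lambda^qk^n\otimes_kM$ be the Koszul complex of the operators $y_j\otimes1-1\otimes y_j$. Give its exterior generators $e_j$ degree $a_j$, and let $R$ act on the first factor. By Lemma 1, $B_\bullet$ is a graded resolution of $M$.

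Subscripts that are sets denote increasing exterior products.

**Proposition 4.** *The formula*
$$\Xi(\eta_S\otimes Q\otimes e_J\otimes m)=Q\otimes(E_S\wedge p_J)\otimes[m]$$
*defines a chain map $\mathcal K(B_\bullet)\to\operatorname{Sp}(H)$ over the identity of $H$.*

*Proof.* For arbitrary $\xi_1,\dots,\xi_q\in\Theta$, the Spencer differential sends $Q\otimes\xi_1\wedge\dots\wedge\xi_q\otimes h$ to
$$\sum_s(-1)^{s-1}\big(Q\xi_s\otimes\xi_{\hat s}\otimes h-Q\otimes\xi_{\hat s}\otimes\xi_sh\big)+\sum_{s<t}(-1)^{s+t}Q\otimes[\xi_s,\xi_t]\wedge\xi_{\hat s\hat t}\otimes h,$$
where hats mark omitted factors. Indeed, this expression is alternating and $O$-multilinear by the Leibniz rule, and it is correct on the $p_J$.

Apply it to $E_S\wedge p_J$ and $h=[m]$, with $m\in M_u$. There are three kinds of terms.

- Since $p_j[m]=[y_jm]$, the terms of the first sum that omit some $p_j$ give $(-1)^{|S|}$ times the differential of $B_\bullet$.
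- Since $E_i[m]=(b_i-zu_i)[m]$, the term omitting $\xi_s=E_i$ has coefficient $(-1)^{s-1}Q(E_i-b_i+zu_i)$.
- The only nonzero brackets are $[\xi_s,\xi_t]=[E_i,p_j]=-za_{ij}p_j$. Moving $p_j$ back to its place gives the sign $(-1)^{t-2}$. So these terms add $(-1)^{s-1}Qz\sum_{j\in J}a_{ij}$ to the preceding coefficient.

The last two contributions together are (4) for the element $e_J\otimes m$, whose degree is $a_J+u$. ∎

Choose a graded chain map $\phi:F_\bullet\to B_\bullet$ over the identity of $M$. Define signs $s_I$ by $e_I\wedge e_{I^c}=s_Ie_{[n]}$. Write
$$\phi_r(\,\cdot\,)=\sum_{|I|=d}\sum_\alpha s_I\,w_{I\alpha}(\,\cdot\,)\otimes e_{I^c}\otimes m_{I\alpha},\qquad\text{and put}\qquad \delta_I=\sum_\alpha m_{I\alpha}\otimes[w_{I\alpha}].\tag{7}$$
Here $w_{I\alpha}\in F_r^\vee$, and brackets denote classes in $\operatorname{coker}(F_{r-1}^\vee\to F_r^\vee)$. The tensor $\delta_I$ has total degree $a_I$.

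By construction, $\varrho(\lambda)$ is represented by the $\eta_{[d]}$-component of $\hat\lambda\circ\Xi\circ\mathcal K(\phi)$. We have
$$E_{[d]}\wedge p_{I^c}=s_I\det(A_I)\,x^I\,p_{[n]}.$$
Therefore, for every coefficient module $M$,
$$\varrho(\lambda)=\Big[\sum_{I,\alpha}\det(A_I)\,x^I\,\lambda([m_{I\alpha}])\,w_{I\alpha}\Big].\tag{8}$$

If $\operatorname{pd}M\le r$, take $F_\bullet$ of length $r$. The cokernel above is then $\omega(M)$. By B(1), the higher $\operatorname{Ext}^i_O(H,O)$ vanish. Since $O$ is regular, $H$ is projective. This proves B(2). ∎

### 4.4. Changing the cocycle

For graded modules $M,M'$, define a complex
$$\mathcal C^q(M,M')=\bigoplus_{|I|=q}(M\otimes_kM')_{a_I}\,e_I,\qquad\text{with differential }\sum_j(y_j\otimes1-1\otimes y_j)\,e_j\wedge.$$
For $\zeta=\sum\zeta_Ie_I\in\mathcal C^d(M,M')$, put
$$\Delta(\zeta)=\sum_I\det(A_I)x^I[\zeta_I]\in\mathcal H^+(M)\otimes_O\mathcal H^-(M').$$

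**Proposition 5.** *Let $M$ be a $k$-flat coefficient module with $\operatorname{pd}M\le r$. There is a natural isomorphism*
$$H^d\mathcal C(M,M')\cong\operatorname{Hom}_R(\omega(M),M')_0.$$
*If a cocycle $\zeta$ corresponds to $\psi$, then contraction with $\Delta(\zeta)$ equals $\mathcal H^-(\psi)\circ\varrho$.*

*Proof.* The substitution $e_I\mapsto s_Ie_{I^c}$ identifies $\mathcal C^q(M,M')$ with $(M'\otimes_RB_{n-q})_\varepsilon$. The differentials agree up to signs depending only on $q$. Since $B_\bullet$ is a flat resolution,
$$H^d\mathcal C=\operatorname{Tor}_r^R(M',M)_\varepsilon=\ker(M'\otimes F_r\to M'\otimes F_{r-1})_\varepsilon=\operatorname{Hom}_R(\omega(M),M')_0.$$
The middle identification is induced by $\phi$. Thus $\psi$ corresponds to the cocycle $\sum(1\otimes\psi)(\delta_I)e_I$, for which the claim is (8).

It remains to show that $\Delta$ kills coboundaries. Take $(m\otimes m')e_J$ with $|J|=d-1$, where $m,m'$ have degrees $u,u'$ and $u+u'=a_J$. Let $\mu=\det(\,\cdot\,,A_J)$ and $f_\mu=\sum_j\mu(\bar a_j)x_jy_j$. Applying $\Delta$ to the coboundary gives
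$$x^J\big([f_\mu m]\otimes[m']-[m]\otimes[f_\mu m']\big).$$
The defining relations give
$$[f_\mu m]=(\mu(b)-z\mu(\bar u))[m],\qquad [f_\mu m']=(\mu(b)+z\mu(\bar u'))[m'].$$
So the expression is a multiple of $\mu(\bar u+\bar u')=\mu(\bar a_J)=0$. ∎

## 5. Proof of Theorem C

Take $k=\mathbb C$ and $g=1$. A subscript $\beta$ denotes specialization at $(z,b)=(1,\beta)$. Thus $D_\beta$ is the Weyl algebra, and $\mathcal K_\beta$ is the Euler–Koszul complex of $F_\bullet$.

**Holonomicity.** The complex $\mathcal K_\beta$ is quasi-isomorphic to the Koszul complex of the operators $\theta_i+f_i-\beta_i$ on $M[x]$. Filter by degree in $x$. The associated graded complex is the Koszul complex of the $f_i$, whose homology is supported on
$$\{(x,y):y\in\operatorname{Supp}M,\ f_1=\dots=f_d=0\}.$$
By Lemma 2, this is a finite union of conormal bundles of orbits, so it has dimension at most $n$. Hence the Fourier transforms of the modules $H_q(\mathcal K_\beta)$ are holonomic, and so are the modules themselves.

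**The morphism.** For a holonomic module, $\operatorname{Ext}^p(-,D_\beta)$ vanishes unless $p=n$. So the augmentation $\mathcal K_\beta\to H_\beta^+(M)$ induces an isomorphism
$$\mathbb DH_\beta^+(M)=\operatorname{Ext}^n_{D_\beta}(H_\beta^+(M),D_\beta)\xrightarrow{\ \sim\ }H^n\operatorname{Hom}(\mathcal K_\beta,D_\beta),\tag{9}$$
with the usual change from right to left modules. Using (5), define $\iota_\beta$ as the base change map
$$H^-_\beta(\omega(M))=\big(H^n\operatorname{Hom}(\mathcal K,D)\big)_\beta\longrightarrow H^n\operatorname{Hom}(\mathcal K_\beta,D_\beta).$$
If $F_\bullet$ has length $r$, both sides are the last cokernel of the dual Euler–Koszul complex. In that case $\iota_\beta$ is the isomorphism used in [RSW], up to the sign convention for total complexes.

**The pairing.** On $U_M$, the module $H_\beta^+(M)$ is coherent with a connection, hence a vector bundle. Its Spencer resolution identifies $\mathbb DH_\beta^+(M)$ with the dual bundle. This is how $\iota_\beta$ defines a pairing.

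The chain map $\Xi\circ\mathcal K(\phi)$ specializes to a chain map $\mathcal K_\beta\to\operatorname{Sp}(H_\beta^+(M))$ compatible with the augmentations. It therefore computes (9). Since $\varrho(\lambda)$ is the class of $\hat\lambda\circ\Xi\circ\mathcal K(\phi)$, we get
$$\iota_\beta(\varrho(\lambda)_\beta)=\lambda_\beta.$$
This is the asserted agreement of pairings.

**(iv)$\Rightarrow$(i).** The complex $\operatorname{Hom}(\mathcal K,D)$ is bounded and has $\mathbb C[z,b]$-flat terms. By (5) and Lemma 3(3), its localization at $(1,\beta)$ has no cohomology above degree $n$. The top cohomology of such a complex commutes with base change.

**(i)$\Rightarrow$(ii)$\Rightarrow$(iii)** is clear, since $U_M\ne\emptyset$.

**(iii)$\Rightarrow$(iv).** Let the pairing be perfect at a closed point $x$, and let $H$ be the stalk of $\mathcal H^+(M)$ at $(1,\beta,x)$. Choose minimal generators $h_1,\dots,h_s$ of $H$. By B(1) and perfectness, there are $\lambda_1,\dots,\lambda_s\in H^*$ with $\det(\lambda_i(h_j))$ a unit. So the $h_j$ are linearly independent and $H$ is free.

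By B(1), the sheaves $\mathcal H^-(\omega^i(M))$ with $i>0$ vanish at $(1,\beta,x)$. Since $\operatorname{Ann}M$ kills $\omega^i(M)$, Lemma 3(2) gives (iv). ∎

## 6. Proof of Theorem A

Take $k=\mathbb Z$. We exhibit $\Delta_v$ as $\Delta(\zeta)$ for a cocycle $\zeta$ that corresponds to an isomorphism in Proposition 5.

Decompose $\mathbb R^n$ into the open cubes $(m,J)=m+(0,1)^J$, with $m\in\mathbb Z^n$ and $J\subset[n]$. For $J=\{j_1<j_2<\cdots\}$, the boundary is
$$\partial(m,J)=\sum_s(-1)^{s-1}\big((m+e_{j_s},J\setminus j_s)-(m,J\setminus j_s)\big).$$
Write $\mathcal Am=\sum m_ja_j\in N$.

### Step 1. $\operatorname{pd}M_v\le r$ and $\omega(M_v)\cong M_{-v}$

The Cohen–Macaulay property of such conic modules is classical (Stanley, Bruns–Gubeladze). We give a proof over $\mathbb Z$ by a cellular resolution in the manner of [BS] and [HHL].

For $w\in\mathbb Z^d-v$, let $Y_w=\{\lambda\in\mathbb R^n:A\lambda=w\}$. By genericity, $Y_w$ meets only cubes with $\operatorname{rank}A_J=d$, and it meets them transversally. The nonempty intersections are cells of dimension $|J|-d$ that decompose $Y_w$. Orient them as fibres of $A$, so that intersection with $Y_w$ commutes with $\partial$.

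Let $F_q$ be the free $R$-module on the finitely many symbols $[c,J]$ with $c\in N$, $|J|=d+q$ and $\bar c-v\in\Pi_J$. Give $[c,J]$ degree $c$, and set all other symbols equal to zero. Define
$$\partial[c,J]=\sum_s(-1)^{s-1}\big(y_{j_s}[c-a_{j_s},J\setminus j_s]-[c,J\setminus j_s]\big).$$

In degree $u$, match $y^m[u-\mathcal Am,J]$ with the cell $(m,J)\cap Y_{\bar u-v}$. This identifies $(F_\bullet)_u$ with the cellular chain complex of
$$Y_{\bar u-v}\cap\mathbb R^n_{\ge0}.$$
This set is convex, and it is nonempty exactly when $u\in T_v$. So $F_\bullet$ resolves $M_v$, with augmentation $[c,I]\mapsto\operatorname{sign}(\det A_I)t^c$. In particular, $M_v$ is finitely generated and $\operatorname{pd}M_v\le r$.

In degree $u$ of $F_\bullet^\vee$, the basis elements are the $y^m[c,J]^\vee$ with $c=-u+\mathcal A(m+\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. Match such an element with the cell $(-m-\mathbf 1,J)\cap Y_{-\bar u-v}$. This gives the finitely supported cellular cochain complex of
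$$Y_{-\bar u-v}\cap\mathbb R^n_{<0}.$$
This set is open and convex in an affine space of dimension $r$. It is nonempty exactly when $\bar u+v\in C^\circ$, which by genericity means $u\in T_{-v}$. In that case $H_c^r=\mathbb Z$, by summation over the top cells. Hence $[c,[n]]^\vee\mapsto t^{\varepsilon-c}$ induces a graded isomorphism $\omega(M_v)\cong M_{-v}$.

### Step 2. The cocycle

Define
$$\zeta^v=\sum_{|I|=d}\operatorname{sign}(\det A_I)\sum_{\bar c-v\in\Pi_I}(t^c\otimes t^{a_I-c})\,e_I.$$
Since $\bar a_I-\Pi_I=\Pi_I\subset C$, this lies in $\mathcal C^d(M_v,M_{-v})$. Clearly $\Delta(\zeta^v)=\Delta_v$.

The complex $\mathcal C(M_v,M_{-v})$ is a subcomplex of $\mathcal C_N=\mathcal C(\mathbb Z[N],\mathbb Z[N])$. Both split according to the coset of $c$ in the finite group $N/\mathbb Z\mathcal A$.

Fix a coset $u+\mathbb Z\mathcal A$. Put $L=\ker(\mathcal A:\mathbb Z^n\to N)$ and $X=\mathbb R^n/L$. For $c=u-\mathcal Am$, match $(t^c\otimes t^{a_J-c})e_J$ with the indicator cochain of the cell $(m,J)$ of $X$. This identifies the corresponding summand of $\mathcal C_N$ with the finitely supported cellular cochain complex of $X$.

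The lattice $L$ has rank $r$. So $A:X\to\mathbb R^d$ is a trivial bundle whose fibre is a compact connected torus, and
$$A^*:H_c^d(\mathbb R^d,\mathbb Z)\xrightarrow{\ \sim\ }H_c^d(X,\mathbb Z)\cong\mathbb Z.$$
The point $\bar u-v$ avoids the image of the $(d-1)$-skeleton. The value of $\zeta^v$ on a $d$-cell is the degree of $A$ on that cell over $\bar u-v$. So this component of $\zeta^v$ is a cocycle representing the pullback of the orientation class. We have shown:

$(*)$ *The class of $\zeta^v$ in $H^d\mathcal C_N$ is independent of the generic vector $v$, and each of its coset components is a generator.*

By Step 1 and Proposition 5,
$$H^d\mathcal C(M_v,M_{-v})\cong\operatorname{End}_R(M_{-v})_0.$$
A degree-zero endomorphism multiplies each $t^c$ by an integer $n_c$, with $n_{c+a_j}=n_c$. Every coset of $\mathbb Z\mathcal A$ meets $T_{-v}$, and any two elements of one coset have a common translate under $\mathbb N\mathcal A$. Thus this group is one copy of $\mathbb Z$ for each coset.

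The map
$$H^d\mathcal C(M_v,M_{-v})\longrightarrow H^d\mathcal C_N\tag{10}$$
is therefore a direct sum of maps $\mathbb Z\to\mathbb Z$. By $(*)$, each sends the corresponding component of $[\zeta^v]$ to a generator. So (10) is bijective and each component of $[\zeta^v]$ is $\pm1$. Consequently $\zeta^v$ corresponds to an **isomorphism**
$$\psi_v:\omega(M_v)\longrightarrow M_{-v}.$$

### Step 3. Parts 1 and 2

Since $I_{\mathcal A}$ kills $M_v$, we have $U\subset U_{M_v}$. By Theorem B and Proposition 5, contraction with $\Delta_v$ is the horizontal isomorphism of vector bundles $\mathcal H^-(\psi_v)\circ\varrho$.

By Step 1, $T_v$ determines $T_{-v}$. By $(*)$ and the injectivity of (10), it also determines $[\zeta^v]$, and hence $\Delta_v$.

The base is irreducible, so we may compute the rank over $\mathbb C$. Let $\Gamma_m$ be spanned by the $t^c$ with $\bar c-v\in mP$. Suppose $m\ge n$ and $t^c\in\Gamma_{m+1}\setminus\Gamma_m$. Then $\bar c-v=\sum\lambda_j\bar a_j$ with $\lambda_j\geq0$ and $m<\sum\lambda_j\le m+1$. Some $\lambda_j$ is at least $1$, so $t^c\in y_j\Gamma_m$. Thus $\Gamma$ is good. Counting lattice points gives
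$$\dim\Gamma_m\sim|N_{\rm tor}|\operatorname{vol}(P)\,m^d,$$
and Lemma 3(2) gives the rank. This proves part 1.

Solutions are horizontal sections of the dual bundles, and (2) is $(\Phi\otimes\Psi)(\Delta_v)$. So part 2 follows by specialization.

### Step 4. Part 3

We first check that $\psi_v$ is $\mathbb Z[K]$-linear. Let $w\in K$. Multiplication by $t^w$ on $M_v$ induces an endomorphism $\omega(t^w)$ of $\omega(M_v)$. Consider the two degree-zero maps
$$\psi_v,\quad t^{-w}\psi_v\,\omega(t^w):\ \omega(M_v)\longrightarrow\mathbb Z[N].$$
Both land in $M_{-v}$ for degree reasons. By naturality in Proposition 5, their images under (10) are the classes of
$$\zeta^v\qquad\text{and}\qquad(t^w\otimes t^{-w})\zeta^v=\zeta^{v+\bar w}.$$
These classes agree by $(*)$, so the two maps agree.

Now take $T_v=K$. A graded $\mathbb Z[K]$-linear endomorphism $t^c\mapsto n_ct^c$ of $\mathbb Z[K^\circ]$ satisfies $n_c=n_{c+c'}=n_{c'}$, so it is a scalar. Thus $\psi_v$ is the required isomorphism, and it is unique up to sign. Over $\mathbb C$, the same argument gives uniqueness up to one nonzero scalar.

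With this identification, the pairing of [RSW] is the one defined by $\iota_\beta$ and the Spencer resolution. By Theorem C, it is the specialization of the duality $\mathcal H^-(\psi_v)\circ\varrho$. By Step 3, the induced pairing on solutions is (2).

Finally, in the setting of [BH], take $v=-w$ with $w$ as in (1), and put $\Psi_c=(-1)^{\deg c}\Psi'_c$. This turns solutions of $S^+(K^\circ,-\beta)$ into solutions of $S^-(K^\circ,\beta)$. Since $\deg a_I=d$, formula (2) becomes $(-1)^d$ times (1). ∎

## 7. Examples

**A non-pointed cone.** Take $N=\mathbb Z$ and $\mathcal A=(1,-1)$. This is the Bessel system, which is outside the hypotheses of both [RSW] and [BH]. With $v=-\tfrac12$, Theorem A says that
$$x_1\Phi_0\Psi_1+x_2\Phi_{-1}\Psi_0$$
is a constant perfect pairing on $x_1x_2\neq0$, for every $\beta$.

**A non-normal module.** Take $\mathcal A=(2,3)$ and $M=R/(y_1^3-y_2^2)$. Then $\omega(M)$ has degrees $-1,1,2,3,\dots$. The map $\phi_1$ is given by divided differences of $y_1^3-y_2^2$. Up to sign, Theorem B gives the perfect pairing
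$$2x_1(\Phi_0\Psi_2+\Phi_3\Psi_{-1})+3x_2(\Phi_0\Psi_3+\Phi_2\Psi_1+\Phi_4\Psi_{-1}).$$

**A module that is not Cohen–Macaulay.** Let $A$ have columns $(1,0),(1,1),(1,3),(1,4)$, and let $M=\mathbb C[\mathbb NA]$. The quotient $\mathbb C[K]/M$ is one-dimensional, in degree $(1,2)$. Hence $\omega^1(M)$ is one-dimensional, in degree $-(1,2)$, and $\omega^2(M)=0$. By Theorem C, the canonical pairing is perfect exactly when $\beta\ne(1,2)$, the rank-jumping parameter found by Sturmfels and Takayama.
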